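\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\reg}[1]{#1_{\mathrm{reg}}}
\newcommand{\tang}[2]{\mathrm{T}_{#1}{#2}}
\newcommand{\crit}{\mathrm{Crit}}
\newcommand{\gedd}{\mathrm{gEDD}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rank}{rank}

\title{Degenerate Metrics on Arbitrary Varieties:\\ How Many Samples Make a Loss Generic?}
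\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the critical points of a degenerate quadratic loss on an arbitrary affine variety $X$. For a generic quadric of rank $r$, the critical points that do not interpolate the data are counted by the sum of the first $r$ affine polar degrees of $X$, and they correspond to the critical points on a branch locus. This removes all assumptions on $X$ from the main theorem of Marchetti, Connelly, Breiding and Kohn, and proves their conjecture on generic projections. For arbitrary quadrics, we give a structure theorem and sharp bounds. We then treat the structured quadrics of the mean-squared error. For every polynomial model and generic data, the number of critical points, counted with multiplicity, is constant from $\dim X$ samples on. With one output, it equals the generic Euclidean distance degree. One more sample makes all critical points nondegenerate. Both thresholds are optimal.
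\end{abstract}

\section{Introduction}\label{sec:intro}

Fitting a polynomial model by least squares means minimizing a quadratic function over the set of functions that the model represents. The Zariski closure of this set is an algebraic variety $X$. If the quadratic form is nondegenerate, the number of complex critical points is a \emph{Euclidean distance degree} of $X$ \cite{DHOST}. Its value $\gedd(X)$ for a generic form has been studied for several network architectures \cite{KLW,SMK,Graziani}. For other forms, $\gedd(X)$ is an upper bound. The gap has a topological description when $X$ is a cone and the form is nondegenerate \cite{MRWdefect,MRWsingular}.

The form produced by a dataset differs from a generic one in two ways. It is degenerate when there are few samples, and it is a structured moment matrix however many samples there are. Marchetti, Connelly, Breiding and Kohn \cite{MCBK} addressed the first difference. For a \emph{generic} degenerate form, their main theorem projects along the kernel and reduces the problem to a nondegenerate one. When the kernel is small, the reduced problem lives on the image of $X$. When the kernel is large and $X$ is sufficiently general, it lives on the branch locus.

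Three questions remain. First, the sufficient conditions on $X$ in \cite{MCBK} are smoothness, transversality at infinity, and having a dual hypersurface, and neuromanifolds rarely satisfy them. Are they needed? Second, the critical points are counted there only for cones. What is their number in general? Third, the theorem does not cover the mean-squared error of a given model. Does its conclusion hold for that loss? We answer all three questions. The following example shows what to expect.

\begin{exmp}\label{ex:intro}
A cubic neuron with three inputs represents the functions $a\mapsto (w\cdot a)^3$. They form a singular threefold $X$ in the $10$-dimensional space of ternary cubics, and $\gedd(X)=39$. The table compares the mean-squared error for $s$ generic samples with a generic quadric of the same rank.
\begin{center}
\begin{tabular}{c|c|c|c}
 & interpolating & \multicolumn{2}{c}{other complex critical points}\\
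$s$ & points & generic quadric & mean-squared error\\ \hline
$1$ & a surface & none & a surface\\
$2$ & a curve & $12$ points & $3$ curves\\
$3$ & $9$ points & $30$ points & $12$ points of total multiplicity $30$\\
$\geq 4$ & none & $39$ points & $39$ points
\end{tabular}
\end{center}
The two counts agree with multiplicities at $s=\dim X$, and exactly from $s=\dim X+1$ on. At that point the quadric still has a $6$-dimensional kernel. We derive the table in Section~\ref{sec:neuron}. \hfill$\diamondsuit$
\end{exmp}

\subsection{Overview of Main Results}

Let $X\subseteq\CC^n$ be an irreducible variety of dimension $d$. Let $Q$ be a quadratic form of rank $r\geq1$ with kernel $K$, and let $\pi$ be the projection along $K$. We study the critical points of $Q(x-u)$ on the smooth locus of $X$. The smooth points in $u+K$ are always critical, and we call them \emph{interpolating}. Our counts use the \emph{affine polar degrees} $b_0(X),\dots,b_d(X)$, which are the bidegrees of the affine conormal variety introduced by Maxim, Rodriguez, Wang and Wu \cite{MRWW}.

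\begin{thm}[Main result, informal version]\label{thm:main}
The following statements hold for every $X$.

\smallskip\noindent\textbf{Generic quadrics} (Theorem~\ref{thm:generic}). For generic $Q$ of rank $r$ and generic $u$, there are exactly
\[
b_0(X)+\dots+b_{r-1}(X)
\]
non-interpolating critical points. The map $\pi$ sends them bijectively to the critical points of the induced nondegenerate problem on $\pi(X)$ if $r>d$, and on the branch locus of $\pi|_X$ if $r\leq d$.

\smallskip\noindent\textbf{Arbitrary quadrics} (Theorems~\ref{thm:structure} and~\ref{thm:bounds}). For every $Q$ and generic $u$, the projected critical points are those of the induced problem on finitely many varieties that depend only on $X$ and $K$. For every $Q$ and every $u$, the non-interpolating components of dimension $e$ of the critical set have total degree at most $b_e(X)+\dots+b_{e+r-1}(X)$.

\smallskip\noindent\textbf{Quadrics from data} (Theorem~\ref{thm:mse}). Let $X$ consist of polynomial maps, and consider the mean-squared error for $s\geq d$ generic samples. The number of critical points, counted with multiplicity, is finite and independent of $s$. If the model has one output, this number is $\gedd(X)$. For $s>d$, the critical points are nondegenerate and correspond bijectively to those on $\pi(X)$.
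\end{thm}

The first part is \cite[Theorem 1.2]{MCBK} with no assumption on $X$ and with an explicit count in both of its cases. It extends the formula of \cite[Theorem 3.13]{MCBK} from cones to all varieties. It also proves \cite[Conjecture 3.11]{MCBK}, which states that generic projections preserve $\gedd$ (Corollary~\ref{cor:conj}).

The third part determines how far \cite[Theorem 1.2]{MCBK} applies to regression with one output. Its first case, $r>d$, holds for every model in the whole range. Thus the generic Euclidean distance degree of such a model is the exact number of complex critical points of its training loss, already for sample sizes that can be far below $n$. The second case, $r\leq d$, does not carry over: for each $d\geq3$, a single neuron violates it for every $s\leq d$ (Section~\ref{sec:neuron}). For $s<d$, we obtain the structure theorem and the bounds of the second part, and we do not give an exact count.

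Our approach is to realize the critical points as a fiber of a linear projection of the conormal variety. The count is then a degree, provided that no point of the fiber is lost at infinity or over the singular locus. For nondegenerate forms on cones, the condition at infinity is the diagonal condition of \cite[Theorem 5.4]{DHOST}. For generic quadrics, we exclude both kinds of loss by moving $Q$ with the general linear group. Quadrics from data cannot be moved in this way. For them, we use the fact that limits of conormal varieties are again conormal \cite{LT}.

\section{Background}\label{sec:background}

This section fixes notation and collects the classical tools that we need.

\subsection{Algebraic sets}

We work over $\CC$ and write $\cl$ for Zariski closure. \emph{Generic} means outside a proper closed subset. Real positive semi-definite forms of rank $r$ are Zariski dense among the complex forms of rank $r$, and real datasets are Zariski dense among complex ones. Hence our generic statements apply to them as well.

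\begin{fact}[Kleiman \cite{Kleiman}]\label{fact:kleiman}
Let a connected algebraic group act transitively on a variety $H$, and let $Z_1,Z_2$ be irreducible varieties with morphisms to $H$. For a generic group element $g$, the fiber product $gZ_1\times_H Z_2$ is empty or has pure dimension $\dim Z_1+\dim Z_2-\dim H$. It is smooth if $Z_1$ and $Z_2$ are.
\end{fact}

Let $Z$ be a non-empty closed subvariety of pure dimension $j$ in a vector space. Its \emph{cone at infinity} $Z_\infty$ is the set of limits of sequences $t_\nu z_\nu$ with $z_\nu\in Z$ and $t_\nu\to0$ in $\CC\setminus\{0\}$. Its \emph{tangent cone} $C_zZ$ at $z\in Z$ is the set of limits of sequences $(z_\nu-z)/t_\nu$. Both are closed cones of dimension $j$. We use two standard facts, on projections from a disjoint center and on conservation of number.

\begin{fact}\label{fact:degree}
Let $Z$ be as above and let $\phi$ be a linear map on its ambient space.
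\begin{enumerate}
\item[(a)] If $Z_\infty\cap\ker\phi=\{0\}$, then $\phi|_Z$ is finite. If, moreover, the target has dimension $j$, then the generic fiber has $\deg Z$ points.
\item[(b)] Suppose that the target has dimension $j$, that $\phi|_Z$ is proper over a Euclidean neighborhood of $w$, and that its fiber over $w$ lies in $\reg Z$. Then this fiber is finite, and its length is the cardinality of the generic fiber.
\end{enumerate}
\end{fact}

\subsection{Conormal varieties}

Let $V=\CC^n$. For a subspace $T\subseteq V$, we denote its annihilator by $T^\perp\subseteq V^*$. Throughout, $X\subseteq V$ is an irreducible variety of dimension $d$. Its \emph{conormal variety} $N_X$ is the closure of
\[
N_X^\circ:=\{(x,\xi)\in\reg X\times V^*\mid \xi\in(\tang xX)^\perp\}.
\]
It is irreducible of dimension $n$ and stable under scaling $\xi$. We write $N_{X,x}\subseteq V^*$ for its fiber over $x\in X$. The \emph{affine polar degrees} of $X$ are
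\begin{equation}\label{eq:bi}
b_i(X):=|N_X\cap(L\times M)|,
\end{equation}
where $L\subseteq V$ is a generic affine subspace of codimension $i$ and $M\subseteq V^*$ is a generic affine subspace of dimension $i$. In \cite{MRWW} they are called linear optimization bidegrees; see \cite{Goertz} for recent computations. The number $b_0(X)$ counts the critical points of a generic linear function. We have $b_d(X)=\deg X$, and $b_i(X)=0$ for $i>d$. For a cone, $b_i(X)$ is the polar degree $\delta_{n-1-i}(X)$ of \cite{MCBK}. On varieties with several components of equal dimension, $b_i$ and $\gedd$ are additive.

\begin{fact}[{\cite[Theorem 1.4]{MRWW}}]\label{fact:sections}
If $L$ is a generic affine subspace of codimension $e$, then $b_0(X\cap L)=b_e(X)$. Consequently, $b_i(X\cap L)=b_{i+e}(X)$ for all $i$.
\end{fact}

Consider the one-form $\theta:=\langle\xi,\dd x\rangle$ on $V\times V^*$. We call a closed subvariety \emph{isotropic} if $\theta$ vanishes on a dense open subset of its smooth locus. For instance, $N_X$ is isotropic. The next two lemmata are known, see \cite[Section 8.3]{KS} and \cite{LT}. We include their short proofs.

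\begin{lem}\label{lem:isotropic}
Let $Z\subseteq V\times V^*$ be isotropic.
\begin{enumerate}
\item[(a)] The form $\theta$ pulls back to zero under every morphism from a smooth variety to $Z$. In particular, closed subvarieties of $Z$ are isotropic.
\item[(b)] If $Z$ is irreducible and $S=\cl\pr_1(Z)$, then $Z\subseteq N_S$. Hence $\dim Z\leq n$, and $Z=N_S$ if $\dim Z=n$.
\item[(c)] If $Z$ is stable under scaling $x$, then $\langle\xi,x\rangle=0$ on $Z$, and the form $\langle\dd\xi,x\rangle$ also pulls back to zero as in (a).
\end{enumerate}
\end{lem}
\begin{proof}
The pullback of $\theta$ to a resolution $\tilde Z\to Z$ vanishes. If $T\to Z$ is a morphism with $T$ smooth and irreducible, then some component of $T\times_Z\tilde Z$ dominates $T$. Generic smoothness now gives (a). At a generic point $(x,\xi)$ of $Z$, the tangent space of $Z$ maps onto $\tang xS$, which gives (b). For (c), apply (a) to $t\mapsto(tx,\xi)$, and then differentiate $\langle\xi,x\rangle=0$.
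\end{proof}

We need two limits of $N_X$. With $(x_\nu,\xi_\nu)\in N_X$, $t_\nu\to0$ and $x_0\in X$, they are
\[
\Lambda_\infty:=\big\{\lim\,(t_\nu x_\nu,\ \xi_\nu)\big\}\subseteq X_\infty\times V^*,\qquad
\Lambda_{x_0}:=\big\{\lim\,((x_\nu-x_0)/t_\nu,\ \xi_\nu)\big\}\subseteq C_{x_0}X\times V^*.
\]
Both are stable under scaling $x$ and $\xi$ separately. Since $N_X$ is stable under scaling $\xi$, we have $\Lambda_\infty=(N_X)_\infty$. Since $N_X$ is closed, we have $\pr_2(\Lambda_{x_0})=N_{X,x_0}$.

\begin{lem}\label{lem:limits}
The sets $\Lambda_\infty$ and $\Lambda_{x_0}$ are isotropic varieties of pure dimension $n$.
\end{lem}
\begin{proof}
Let $\mathcal N$ be the closure of the set of all $(t,tx,\xi)$, respectively $(t,(x-x_0)/t,\xi)$, with $t\neq0$ and $(x,\xi)\in N_X$. It is irreducible of dimension $n+1$. The set in question is its fiber over $t=0$, and so has pure dimension $n$. Since $\theta$ vanishes on $N_X^\circ$, the form $\theta\wedge\dd t$ vanishes on $\reg{\mathcal N}$. Pass to the normalization of $\mathcal N$, and take a generic point of a divisor over $t=0$. This point is smooth, and $t=\tau^j$ near it for some analytic coordinate $\tau$. Then $\theta\wedge\dd\tau=0$ for $\tau\neq0$, and by continuity also for $\tau=0$. Thus $\theta$ vanishes on the divisor. These divisors map finitely onto the components of the fiber.
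\end{proof}

\subsection{Quadratic optimization}

We view a quadratic form $Q$ of rank $r\geq1$ also as a symmetric map $V\to V^*$, $x\mapsto Qx$. Its kernel is $K$ and its image is $W:=K^\perp$. Let $\pi\colon V\to V/K$ be the quotient map; over $\RR$, it can be identified with the orthogonal projection used in \cite{MCBK}. The dual of $V/K$ is $W$, and $Q$ induces a nondegenerate form $\bar Q$ on $V/K$. Set
\[
\phi_Q\colon V\times V^*\to V^*,\qquad (x,\xi)\mapsto Qx-\xi .
\]
A point $x\in\reg X$ is critical for $Q(x-u)$ exactly when $(x,Qx-Qu)\in N_X^\circ$. So the critical set is a fiber:
\begin{equation}\label{eq:crit}
\crit_{X,Q}(u)\cong N_X^\circ\cap\phi_Q^{-1}(Qu).
\end{equation}
The interpolating points are those with $\xi=0$. The \emph{multiplicity} of an isolated critical point is its length in this fiber, that is, its Milnor number. It equals one exactly when the point is \emph{nondegenerate}.

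We define the \emph{ramification locus} and the \emph{branch locus} for all ranks at once:
\[
\Ram:=\cl\{x\in\reg X\mid \tang xX+K\neq V\},\qquad \Br:=\cl\pi(\Ram).
\]
For $r\leq d$, these are the loci of \cite{MCBK}. For $r>d$, we get $\Ram=X$ and $\Br=\cl\pi(X)$. Finally, let
\[
\rho\colon V\times W\to (V/K)\times W,\qquad (x,\xi)\mapsto(\pi(x),\xi).
\]
Then $\phi_Q=\phi_{\bar Q}\circ\rho$ on $V\times W$. Moreover, $\rho$ pulls the form $\theta$ of $(V/K)\times W$ back to that of $V\times V^*$. By Lemma~\ref{lem:isotropic}(a) and generic smoothness,
\begin{equation}\label{eq:push}
\cl\rho(Z)\text{ is isotropic for every subvariety }Z\subseteq N_X\cap(V\times W).
\end{equation}

\subsection{Learning from data}\label{sec:ml}

Let $A$ be a smooth irreducible variety of inputs; the usual choice is an affine space. Suppose that $V$ is an $n$-dimensional vector space of regular maps $A\to\CC^m$, so that $X$ is a model with $m$ outputs. A \emph{dataset} of size $s\geq1$ is a point $(a,y)\in A^s\times(\CC^m)^s$. Up to a constant factor, its mean-squared error is
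\begin{equation}\label{eq:mse}
\LL(f):=\sum_{i=1}^s\|f(a_i)-y_i\|^2=\|\pi_af-y\|^2,\qquad \pi_af:=(f(a_1),\dots,f(a_s))\in\CC^{ms}.
\end{equation}
Here $\|v\|^2:=v\cdot v$ involves no complex conjugation. We write $K_a:=\ker\pi_a$, and $\pi_a^*\colon\CC^{ms}\to V^*$ for the transpose. The quadratic part of $\LL$ is $Q_a:=\pi_a^*\pi_a$, and the critical points of $\LL$ form the fiber $N_X^\circ\cap\phi_{Q_a}^{-1}(\pi_a^*y)$. For real models and real data, $\LL(f)=Q_a(f-u)+\mathrm{const}$ for a suitable $u$.

\section{Generic Quadrics}\label{sec:generic}

In this section, we prove the first part of Theorem~\ref{thm:main}. By \eqref{eq:crit}, the non-interpolating critical points form a fiber of $\phi_Q$ on
\[
N_K^\circ:=N_X^\circ\cap\big(V\times(W\setminus\{0\})\big).
\]
Let $N_K:=\cl N_K^\circ$, and note that $\Ram=\cl\pr_1(N_K)$. The proof rests on three lemmata. They compute the degree of $N_K$, show that nothing escapes to infinity, and identify $\rho(N_K)$. The forms of rank $r$ are a single orbit of $\mathrm{GL}(V)$, so Fact~\ref{fact:kleiman} applies to a generic one.

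\begin{lem}\label{lem:degNK}
For generic $K$, the scheme $N_K^\circ$ is empty or smooth of pure dimension $r$, and
\[
\deg N_K=b_0(X)+\dots+b_{r-1}(X).
\]
If $N'\subseteq N_X$ is a dense open subset chosen before $K$, then $N'\cap N_K$ is dense in $N_K$.
\end{lem}
\begin{proof}
All claims but the degree formula follow from Fact~\ref{fact:kleiman} with $H=V^*\setminus\{0\}$. We apply it to $W\setminus\{0\}$ and to the parts of $N_X^\circ$ and $N_X\setminus N'$ where $\xi\neq0$.

Let $P\subseteq\PP(\CC\oplus V)\times\PP(W)$ be the closure of $\{([1:x],[\xi])\mid(x,\xi)\in N_K^\circ\}$. It is empty or has pure dimension $r-1$. Let $h_1,h_2$ be the two hyperplane classes. For $i<r$, a generic affine $i$-space $M$ inside a generic $W$ is a generic affine $i$-space of $V^*$. It misses the origin and is a generic affine chart of a generic $\PP^i\subseteq\PP(W)$. The points counted in \eqref{eq:bi} then lie in $N_K^\circ$, so $\int_Ph_1^ih_2^{r-1-i}=b_i(X)$.

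The closure of $N_K$ in $\PP(\CC\oplus V\oplus W)$ is swept out by the lines joining $[1:x:0]$ and $[0:0:\xi]$. It is therefore the birational image of the bundle of lines in $\mathcal O(-h_1)\oplus\mathcal O(-h_2)$ over $P$. Its degree is the top Segre number of this bundle:
\[
\int_P\frac1{(1-h_1)(1-h_2)}=\sum_{i=0}^{r-1}\int_Ph_1^ih_2^{r-1-i}.
\]
This last step is van der Waerden's formula for the degree of a bihomogeneous ideal \cite{vdW}.
\end{proof}

The statement on $\Ram$ in the next lemma is an analog at infinity of Teissier's transversality theorem for local polar varieties \cite{Teissier}.

\begin{lem}\label{lem:finite}
For generic $Q$ of rank $r$, the maps $\phi_Q\colon N_K\to W$, $\rho|_{N_K}$ and $\pi|_{\Ram}$ are finite.
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{eq:avoid}
\text{no }(x,\xi)\in\Lambda_\infty\text{ satisfies }x\neq0,\quad \xi\in W\setminus\{0\},\quad Qx\in\CC\xi .
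\end{equation}
Consider the flag variety $F=\{([x],[\xi])\mid\langle\xi,x\rangle=0\}$. It is empty for $n=1$, and otherwise homogeneous of dimension $2n-3$. By Lemmata~\ref{lem:isotropic}(c) and~\ref{lem:limits}, the points of $\Lambda_\infty$ with $x\neq0$ and $\xi\neq0$ define a subvariety of $F$ of dimension at most $n-2$. The points of $F$ with $\xi\in W$ and $Qx\in\CC\xi$ form the set
\[
\big(\PP(K)\times\PP(W)\big)\ \cup\ \{([x],[Qx])\mid x\notin K,\ \langle Qx,x\rangle=0\}.
\]
It also has dimension at most $n-2$, and it depends equivariantly on $Q$. Since $2(n-2)<2n-3$, Fact~\ref{fact:kleiman} gives \eqref{eq:avoid}.

Now let $(x_\nu,\xi_\nu)\in N_K^\circ$ and $t_\nu\to0$ be such that $t_\nu x_\nu\to x\neq0$. Rescale the $\xi_\nu$ to Hermitian length one and pass to a subsequence. They converge to some $\xi\in W\setminus\{0\}$, and $(x,\xi)\in\Lambda_\infty$. By \eqref{eq:avoid}, $Qx\notin\CC\xi$. In particular $x\notin K$, and $t_\nu\xi_\nu$ does not converge to $Qx$. Hence $K$ contains no non-zero point of $\Ram_\infty$, and $\ker\phi_Q$ contains no non-zero point of $(N_K)_\infty$. By Fact~\ref{fact:degree}(a), $\pi|_{\Ram}$ and $\phi_Q|_{N_K}$ are finite. So is $\rho|_{N_K}$, because $\phi_Q$ factors through it.
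\end{proof}

The third lemma removes the assumptions from \cite[Lemma 3.6]{MCBK}. As there, the main tool is biduality \cite[Chapter 1, Theorem 1.1]{GKZ}: a projective variety and its dual have the same projective conormal variety. In particular, the fiber of that conormal variety over a smooth point of the dual is a projective subspace.

\begin{lem}\label{lem:birational}
Let $K$ be generic and $N_K\neq\emptyset$. Then $\Ram$ has pure dimension $\min\{d,r-1\}$, and both $\rho\colon N_K\to N_{\Br}$ and $\pi\colon\Ram\to\Br$ are surjective and birational.
\end{lem}
\begin{proof}
Let $R_c$ be the set of $x\in\reg X$ with $\dim\big(W\cap(\tang xX)^\perp\big)=c$. Only the values $c\geq c_0:=\max\{1,r-d\}$ contribute to $N_K^\circ$. Fact~\ref{fact:kleiman}, applied to the Gauss map, gives $\dim R_c\leq d-c(c+d-r)$; cf.\ \cite[Lemma 3.2]{MCBK}. So the part of $N_K$ over $R_c$ has dimension at most $r-(c-1)(c+d-r)$, which is less than $r$ for $c>c_0$. Hence $N_K$ is the closure of a vector bundle of rank $c_0$ over $R_{c_0}$, and $\Ram=\cl R_{c_0}$ has pure dimension $r-c_0=\min\{d,r-1\}$.

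By Lemma~\ref{lem:finite}, $\Br$ has the same pure dimension, and each component of $\rho(N_K)$ is closed of dimension $r$ and dominates a component of $\Br$. By \eqref{eq:push} and Lemma~\ref{lem:isotropic}(b), we get $\rho(N_K)=N_{\Br}$.

Let $N'\subseteq N_X^\circ$ be the dense open set where $\xi\neq0$ and the hyperplane $x+\ker\xi$ is a smooth point of the dual of the projective closure of $X$. For $(x,\xi)\in N'\cap N_K$, biduality shows that
\[
C:=\{x'\in x+\ker\xi\mid(x',\xi)\in N_X\}
\]
is an affine subspace. The affine subspace $C\cap(x+K)$ contains the smooth point $x$ of $X$, so its product with $\{\xi\}$ lies in $N_K$. Since $K\subseteq\ker\xi$, this product is the entire fiber of $\rho|_{N_K}$ through $(x,\xi)$. It is finite, hence a single point. As $N'\cap N_K$ is dense in $N_K$, the map $\rho$ is birational.

Finally, let $z$ be a generic point of a component of $\Br$. By finiteness, each preimage $x\in\Ram$ lies in $R_{c_0}$. The space $W\cap(\tang xX)^\perp$ is contained in $(\tang z\Br)^\perp$, and both have dimension $c_0$. So they coincide. Thus, for generic $\xi\in(\tang z\Br)^\perp$, every such $x$ gives a preimage $(x,\xi)$ of $(z,\xi)$. Since $\rho$ is birational, $x$ is unique.
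\end{proof}

\begin{thm}\label{thm:generic}
Let $X\subseteq\CC^n$ be any irreducible variety of dimension $d$, and let $1\leq r\leq n$. For generic $Q$ of rank $r$ and generic $u$, the following hold.
\begin{enumerate}
\item The interpolating set is empty if $r>d$. Otherwise it has dimension $d-r$ and degree $\deg X$.
\item There are exactly $b_0(X)+\dots+b_{r-1}(X)$ other critical points. They are nondegenerate and lie on $\Ram$.
\item The projection $\pi$ maps them bijectively onto $\crit_{\Br,\bar Q}(\pi(u))$. In particular,
\[
\gedd(\Br)=b_0(X)+\dots+b_{r-1}(X).
\]
\end{enumerate}
\end{thm}
\begin{proof}
The first claim holds because $u+K$ is a generic affine subspace of codimension $r$. If $N_K=\emptyset$, then $\Br=\emptyset$ and the sum vanishes by Lemma~\ref{lem:degNK}. So assume $N_K\neq\emptyset$.

The point $Qu$ is generic in $W$. By Lemma~\ref{lem:finite}, its proof and Fact~\ref{fact:degree}(a), the fiber of $\phi_Q|_{N_K}$ over $Qu$ has $\deg N_K$ points. This fiber avoids every fixed subset of dimension less than $r$, so it lies in $N_K^\circ$. It is reduced by generic smoothness. Since $\phi_Q^{-1}(Qu)\subseteq V\times W$, it is the part of the scheme \eqref{eq:crit} where $\xi\neq0$. Lemma~\ref{lem:degNK} now gives the second claim.

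Likewise, the fiber of $\phi_{\bar Q}|_{N_{\Br}}$ over $Qu=\bar Q\pi(u)$ lies in $N_{\Br}^\circ$, and in the open set over which $\rho$ is an isomorphism. So $\rho$ identifies the two fibers. The variety $\Br$ depends only on $K$, while $\bar Q$ is a generic form on $V/K$. Hence the common cardinality is $\gedd(\Br)$.
\end{proof}

\begin{cor}\label{cor:conj}
Every irreducible variety $X\subseteq\CC^n$ satisfies
\[
\gedd(X)=\deg N_X=b_0(X)+\dots+b_d(X).
\]
If $K$ is a generic subspace of dimension less than $n-d$, then $\gedd(\cl\pi(X))=\gedd(X)$.
\end{cor}
\begin{proof}
For $X=\CC^n$, all three numbers are one. Otherwise take $r=n$, so that $N_K=N_X$, and use Theorem~\ref{thm:generic} and Lemma~\ref{lem:degNK}. For the last claim we have $r>d$, so $\Br=\cl\pi(X)$ and the sum in Theorem~\ref{thm:generic} contains all non-zero $b_i(X)$.
\end{proof}

\section{Arbitrary Quadrics}\label{sec:arbitrary}

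We now drop the genericity of $Q$. The reduction to a nondegenerate problem survives if the branch locus is replaced by a finite list of varieties.

\begin{thm}\label{thm:structure}
For every $X$ and every subspace $K\subsetneq V$, there are irreducible varieties $B_1,\dots,B_\ell\subseteq V/K$, with $\ell\geq0$, that have the following property. For every form $Q$ with kernel $K$ and generic $u$,
\[
\pi\big(\crit_{X,Q}(u)\big)=\bigsqcup_{j=1}^\ell\crit_{B_j,\bar Q}(\pi(u)).
\]
In particular, the critical set lies in finitely many translates of $K$.
\end{thm}
\begin{proof}
Let $Z:=\rho(N_X^\circ\cap(V\times W))$, a constructible set that depends only on $X$ and $K$. By \eqref{eq:crit}, $\pr_1$ identifies $Z\cap\phi_{\bar Q}^{-1}(Qu)$ with $\pi(\crit_{X,Q}(u))$. By \eqref{eq:push} and Lemma~\ref{lem:isotropic}(b), we have $\dim Z\leq r$, and the $r$-dimensional components of $\cl Z$ are conormal varieties $N_{B_1},\dots,N_{B_\ell}$. Outside a set of dimension less than $r$, the set $Z$ is the disjoint union of the $N_{B_j}^\circ$. The fiber of $\phi_{\bar Q}$ over the generic point $Qu\in W$ avoids that set, and it meets each $N_{B_j}$ in finitely many points.
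\end{proof}

The interpolating points, when they exist, correspond to $B_j=V/K$. Next, we bound the critical set itself, with no genericity at all. By a \emph{component}, we mean an irreducible component of $\cl\crit_{X,Q}(u)$.

\begin{thm}\label{thm:bounds}
Let $Q$ be any form of rank $r\geq1$ and let $u$ be any point.
\begin{enumerate}
\item The degrees of all components add up to at most $\gedd(X)$.
\item For each $e\geq0$, the degrees of the $e$-dimensional components not contained in $u+K$ add up to at most $b_e(X)+\dots+b_{e+r-1}(X)$.
\end{enumerate}
\end{thm}
\begin{proof}
The affine embedding $x\mapsto(x,Qx-Qu)$ sends the components to irreducible components of the intersection of $N_X$ with an affine subspace. By B\'ezout's inequality \cite[Example 8.4.2]{Fulton}, their degrees add up to at most $\deg N_X=\gedd(X)$.

For the second claim, let first $e=0$. An isolated zero of a holomorphic map between manifolds of equal dimension persists under small perturbations. So does the condition $Qx\neq Qu$. We perturb $(Q,u)$ to a generic pair of the same rank and apply Theorem~\ref{thm:generic}.

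Now let $e>0$. The loss takes finitely many values on its critical set. For each such value $c$, the non-critical points of $\reg X$ with loss $c$ form a smooth, possibly empty, hypersurface $F_c$. Let $L$ be a generic affine subspace of codimension $e$. It is transverse to $\reg X$ and to every $F_c$. Hence the loss restricted to $\reg X\cap L$ has no critical point on any $F_c$.

Let $Z\not\subseteq u+K$ be a component of dimension $e$. Then $Z\cap L$ consists of $\deg Z$ points. They lie in $\reg X\setminus(u+K)$ and on no other component. Each of them is critical for the restricted loss. A nearby critical point of the restricted loss has the same loss value $c$ and is not in $F_c$, so it belongs to $Z\cap L$. Thus the points of $Z\cap L$ are isolated critical points on $X\cap L$. We conclude by the case $e=0$, applied to the irreducible components of $X\cap L$, and by Fact~\ref{fact:sections}.
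\end{proof}

These bounds are sharp. By Theorem~\ref{thm:generic}, every $X$ attains the first one for each $r\geq d$, and the second one for $e=0$ and each $r$. For $e>0$, take a cylinder $X=X'\times\CC^e$ and pull back a generic form of rank $r$ from the ambient space of $X'$. The non-interpolating critical set consists of $\sum_{i<r}b_i(X')$ affine $e$-spaces. A generic section of $X$ of codimension $e$ is an affinely embedded copy of $X'$, so $b_i(X')=b_{i+e}(X)$ by Fact~\ref{fact:sections}.

\section{Quadrics from Data}\label{sec:data}

In this section, we use the setting of Section~\ref{sec:ml} and prove the last part of Theorem~\ref{thm:main}. We show that, for $s\geq d$, no critical point is lost to the singular locus or to infinity, and then we count. All we need to know about the evaluation maps is the following.

\begin{lem}\label{lem:samples}
\begin{enumerate}
\item[(a)] If $C\subseteq V$ is a closed cone, then $\dim (C\cap K_a)\leq\max\{\dim C-s,0\}$ for generic $a\in A^s$.
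\item[(b)] If $T\subseteq V$ is a subspace and $Z\subseteq A^s$ is irreducible of codimension $c$, then $\rank\pi_a|_T\geq\min\{\dim T,s-c\}$ for generic $a\in Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Each positive-dimensional component of $C$ contains a non-zero map, and this map does not vanish at a generic input. So one generic input lowers the dimension of every such component. By induction, some $a$ satisfies the bound in (a). The bound is an open condition, by semicontinuity of the dimension of $\PP(C\cap K_a)$.

For (b), build the function field of $Z$ by adjoining the coordinates of $a_1,\dots,a_s$ in turn. Each step raises the transcendence degree by at most $\dim A$, and the total is $s\dim A-c$. So the set $I$ of steps that raise it by exactly $\dim A$ has at least $s-c$ elements. These steps still raise it by $\dim A$ when the others are omitted. Hence $Z$ dominates $A^I$, and we apply (a) to $T$ and the inputs indexed by $I$.
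\end{proof}

\subsection{Singular points}

Over a singular point, the fiber of $N_X$ consists of limits of conormal vectors. The next lemma restricts the linear spaces that it can contain.

\begin{lem}\label{lem:fiber}
Let $x_0\in X$, and let $K,T\subseteq V$ be subspaces with $K\cap C_{x_0}X=\{0\}$ and $(K+T)^\perp\subseteq N_{X,x_0}$. Then $\dim N_{X,x_0}\geq n-\dim T$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:limits}, every fiber of the surjection $\pr_2\colon\Lambda_{x_0}\to N_{X,x_0}$ has dimension at least $n-\dim N_{X,x_0}$. So it suffices to find one fiber of dimension at most $\dim T$.

Put $W':=(K+T)^\perp$, and let $Z$ be an irreducible component of $\Lambda_{x_0}\cap(V\times W')$ that dominates $W'$. By Lemma~\ref{lem:isotropic}(c), the form $\langle\dd\xi,x\rangle$ vanishes on $\reg Z$. At a generic point $(x,\xi)$, the tangent space of $Z$ maps onto $W'$, and so $W'$ annihilates $x$. Hence $Z\subseteq(K+T)\times W'$. The fiber over a generic $\xi\in W'$ meets only components that dominate $W'$. It therefore lies in the cone $C_{x_0}X\cap(K+T)$. This cone meets $K$ only at the origin, and $K$ has codimension at most $\dim T$ in $K+T$. So the cone has dimension at most $\dim T$.
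\end{proof}

We now let the dataset vary. Define
\begin{gather*}
E:=\{(f,a,\lambda)\in X\times A^s\times\CC^{ms}\mid(f,\pi_a^*\lambda)\in N_X\},\\
\psi\colon E\to A^s\times\CC^{ms},\qquad(f,a,\lambda)\mapsto(a,\pi_af-\lambda).
\end{gather*}
The fiber of $\psi$ over $(a,y)$ is $N_X\cap\phi_{Q_a}^{-1}(\pi_a^*y)$. Its part over $\reg X$ is the critical scheme of $\LL$, and $\lambda$ is the vector of residuals.

\begin{prop}\label{prop:avoid}
Let $s\geq d$. For a generic dataset, every point $(f,a,\lambda)$ of the fiber of $\psi$ has $f\in\reg X$. If $s>d$ and $\Omega\subseteq X\times A^s$ is a fixed dense open set, then moreover $(f,a)\in\Omega$.
\end{prop}
\begin{proof}
Let $Z\subseteq E$ be an irreducible closed subset on which $\psi$ is dominant. It suffices to show that $Z$ dominates $X$, and that it dominates $X\times A^s$ if $s>d$. Let $S$ be the closure of the image of $Z$ in $X$, and let $\sigma:=\dim S$. If $\sigma\geq s$, then $\sigma=s=d$ and we are done. So assume $\sigma<s$.

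Let $Z'$ be the closure of the image of $Z$ in $S\times A^s$, and let $c$ be its codimension. We first show that $c=0$. Since $\dim Z\geq s\dim A+ms$, the generic fiber of $Z\to Z'$ has dimension at least $ms-\sigma+c$. Apply Lemma~\ref{lem:isotropic}(a,b) to the components of $N_X\cap(S\times V^*)$ that dominate $S$. This gives $N_{X,f}\subseteq(\tang fS)^\perp$ for generic $f\in S$. So the generic fiber of $Z\to Z'$ lies in the linear space
\begin{equation}\label{eq:residuals}
\{\lambda\in\CC^{ms}\mid\pi_a^*\lambda\in(\tang fS)^\perp\},
\end{equation}
whose dimension is $ms-\rank\pi_a|_{\tang fS}$. Therefore $\rank\pi_a|_{\tang fS}\leq\sigma-c$ at a generic point of $Z'$, and hence at every point of $Z'$ with $f\in\reg S$. For generic $f\in S$, the fiber of $Z'$ over $f$ has codimension $c$ in $A^s$. Lemma~\ref{lem:samples}(b) now gives
\[
\min\{\sigma,s-c\}\leq\sigma-c .
\]
Since $s>\sigma$, this forces $c=0$. Thus $Z'=S\times A^s$.

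It remains to show that $S=X$. For generic $(f,a)\in S\times A^s$, the map $\pi_a$ is injective on $\tang fS$, so the space \eqref{eq:residuals} has dimension $ms-\sigma$. The fiber of $Z$ must then be all of it. Applying $\pi_a^*$, whose image is $K_a^\perp$, we obtain
\[
(K_a+\tang fS)^\perp\subseteq N_{X,f}.
\]
Fix a generic $f\in S$, and then choose $a$ generically. Since $\dim C_fX=d\leq s$, Lemma~\ref{lem:samples}(a) gives $K_a\cap C_fX=\{0\}$. By Lemma~\ref{lem:fiber}, $\dim N_{X,f}\geq n-\sigma$. So the part of $N_X$ over $S$ has dimension $n$. As $N_X$ is irreducible of dimension $n$, we conclude that $S=X$.
\end{proof}

\subsection{Points at infinity}

Here we use that the loss is a sum over independently varying samples. We state the lemma for a variety in any vector space, since we apply it to two different varieties.

\begin{lem}\label{lem:sums}
Let $X\subseteq V$ be irreducible of dimension $d\leq s$, and let $D$ be a smooth irreducible variety. Let $g\colon V\times D\to\CC$ be regular and homogeneous of positive degree in its first argument. Suppose that $g(x,\cdot)\not\equiv0$ for all $x\in X_\infty\setminus\{0\}$, and put $G(x,z):=\sum_{i=1}^sg(x,z_i)$. Then, for generic $z\in D^s$, no $x\neq0$ satisfies $(x,\partial_xG(x,z))\in\Lambda_\infty$.
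\end{lem}
\begin{proof}
The pairs $(x,z)$ with $x\neq0$ and $(x,\partial_xG)\in\Lambda_\infty$ form a closed subset of $(X_\infty\setminus\{0\})\times D^s$. It is stable under scaling $x$, and so are its irreducible components. Suppose that a component $Z$ dominates $D^s$. Then $\dim Z\geq s\dim D+1$.

By Lemmata~\ref{lem:limits} and~\ref{lem:isotropic}, both the function $\langle\partial_xG,x\rangle$ and the form $\langle\partial_xG,\dd x\rangle$ vanish on $\reg Z$. By Euler's identity, the first says that $G=0$ on $Z$. Differentiating this and using the second, we see that $\langle\partial_zG,\dd z\rangle$ vanishes on $\reg Z$. A generic tangent space of $Z$ maps onto that of $D^s$, so $\partial_zG=0$ on $Z$. In other words, for $(x,z)\in Z$, every $z_i$ lies in the critical set $\Delta_x\subseteq D$ of $g(x,\cdot)$.

Since $\dim X_\infty\leq s$, some non-empty fiber of $Z\to X_\infty$, say over $x$, has codimension at most $s-1$ in $D^s$. This fiber lies in $\Delta_x^s$, which has codimension at least $s$ unless $\Delta_x=D$. So $g(x,\cdot)$ is constant. Since $G=0$ on $Z$, the constant is zero, contrary to our assumption.
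\end{proof}

\subsection{Counting critical points}

We make the loss linear by lifting to a paraboloid, as Maxim, Rodriguez and Wang do for the standard distance \cite{MRWmultiview}. For $f\in V$, let $\|f\|^2=f_1^2+\dots+f_m^2$, a function on $A$. Let $U$ be the span of all these functions, which is finite-dimensional. Set
\[
\iota\colon V\to V\oplus U,\quad f\mapsto(f,\|f\|^2),\qquad\qquad \tilde X:=\iota(X).
\]
The variety $\tilde X$ is closed, is isomorphic to $X$, and does not depend on any data. We call $f$ \emph{null} if $\|f\|^2\equiv0$. When $m=1$, only the zero function is null.

\begin{thm}\label{thm:mse}
Let $X\subseteq V$ be any irreducible variety of dimension $d$. Let $\LL$ be the loss \eqref{eq:mse} of a generic dataset of size $s\geq d$.
\begin{enumerate}
\item The loss has finitely many critical points on $\reg X$. Their total multiplicity is $b_0(\tilde X)$, independently of $s$.
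\item If $s>d$, they are all nondegenerate. Moreover, $\pi_a\colon X\to Y:=\pi_a(X)$ is finite and birational, and it maps them bijectively onto the critical points of $\|\cdot-y\|^2$ on $\reg Y$.
\item We have $b_0(\tilde X)\leq\gedd(X)$. Equality holds if $X_\infty$ contains no non-zero null map. In particular, it holds for every model with one output.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Part 1.} Consider the linear form
\[
\ell(f,h):=\sum_{i=1}^s\big(h(a_i)-2\,y_i\cdot f(a_i)\big)
\]
on $V\oplus U$. Then $\LL=\ell\circ\iota+\mathrm{const}$. So the critical scheme of $\LL$ is the part over the smooth locus of the fiber of $\pr_2\colon N_{\tilde X}\to(V\oplus U)^*$ over $\ell$. The generic fiber of this map has $b_0(\tilde X)$ points. We check the two hypotheses of Fact~\ref{fact:degree}(b).

If $(\iota(f),\ell')\in N_{\tilde X}$, then the differential of $\ell'\circ\iota$ at $f$ lies in $N_{X,f}$. This is clear on $N_{\tilde X}^\circ$ and extends by continuity. For $\ell'=\ell$, it says that $(f,a,\pi_af-y)\in\psi^{-1}(a,y)$. By Proposition~\ref{prop:avoid}, $f$ is a smooth point. Hence the fiber over $\ell$ lies in $N_{\tilde X}^\circ$.

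Suppose that $\pr_2$ is not proper over any neighborhood of $\ell$. Then there are $(x_\nu,\ell_\nu)\in N_{\tilde X}$ with $\ell_\nu\to\ell$ and $x_\nu$ unbounded. Rescaling $x_\nu$ and passing to a subsequence gives a point $(x,\ell)\in(N_{\tilde X})_\infty$ with $x\neq0$. This contradicts Lemma~\ref{lem:sums}, applied to $\tilde X$, $D=A\times\CC^m$ and
\[
g\big((f,h),(a',y')\big)=h(a')-2\,y'\cdot f(a').
\]
Indeed, here $\partial_xG=\ell$, and $g((f,h),\cdot)\equiv0$ only if $(f,h)=0$.

\emph{Part 2.} Consider the pairs $(f,a)\in\reg X\times A^s$ such that
\begin{equation}\label{eq:good}
K_a\cap X_\infty=\{0\},\qquad K_a\cap\tang fX=\{0\},\qquad X\cap(f+K_a)=\{f\}.
\end{equation}
They form a constructible set, which we claim is dense. Fix $f\in\reg X$. By Lemma~\ref{lem:samples}(a), generic inputs $a_1,\dots,a_d$ already ensure the first two conditions. By Fact~\ref{fact:degree}(a), only finitely many points of $X$ agree with $f$ on these inputs. A generic $a_{d+1}$ separates $f$ from the others, which proves the claim. (This is the known identifiability from $d+1$ measurements; cf.\ \cite{GGU}.)

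Let $\Omega$ be a dense open set of pairs satisfying \eqref{eq:good}. By Proposition~\ref{prop:avoid}, the generic fiber of $\psi$ lies over $\Omega$. There, $E$ is cut out by $d$ independent linear equations on $\lambda$, so it is a vector bundle over the smooth variety $\Omega$. By generic smoothness, the fiber is reduced. That is, all critical points are nondegenerate.

Fix a generic $a$, and let $\Omega_a\subseteq X$ be the corresponding dense open slice of $\Omega$. By \eqref{eq:good}, the map $\pi_a|_X$ is finite. At each $f\in\Omega_a$, it is an immersion and its fiber is $\{f\}$. Hence it is birational, $\pi_af$ is a smooth point of $Y$, and $\tang{\pi_af}Y=\pi_a(\tang fX)$. So $\pi_a$ matches the critical points in $\Omega_a$ with those in $\pi_a(\Omega_a)$. There are no others on $X$, as we have just seen. There are no others on $Y$ for generic $y$, because the part of $N_Y$ over $Y\setminus\pi_a(\Omega_a)$ has dimension less than $ms$.

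\emph{Part 3.} Take $s>d$. By Proposition~\ref{prop:avoid} and the first two parts, $N_X\cap\phi_{Q_a}^{-1}(\pi_a^*y)$ consists of $b_0(\tilde X)$ reduced points, all in $N_X^\circ$. B\'ezout's inequality and Corollary~\ref{cor:conj} give $b_0(\tilde X)\leq\deg N_X=\gedd(X)$.

Suppose that $X_\infty$ contains no non-zero null map. Then Lemma~\ref{lem:sums} applies to $X$, $D=A$ and $g(f,a')=\frac12\|f(a')\|^2$. Here $\partial_fG=Q_af$, so the lemma says that $(N_X)_\infty\cap\ker\phi_{Q_a}=\{0\}$. By both parts of Fact~\ref{fact:degree}, the fiber above has length $\deg N_X$.
\end{proof}

With one output, no model has a finite critical set for fewer generic samples.

\begin{prop}\label{prop:below}
Let $m=1$ and $s<d$. For a generic dataset, the interpolating set $\{f\in\reg X\mid\pi_af=y\}$ has dimension $d-s$, and no component of the critical set has larger dimension.
\end{prop}
\begin{proof}
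The cone at infinity of any component of a fiber of $\pi_a|_X$ lies in $X_\infty\cap K_a$. By Lemma~\ref{lem:samples}(a), all fibers have dimension at most $d-s$. Hence $\pi_a\colon\reg X\to\CC^s$ is dominant, which gives the first claim. In particular, $\pi_a$ is surjective, $Q_a$ has kernel $K_a$, and $\LL(f)=Q_a(f-u)$ with $u$ generic. By Theorem~\ref{thm:structure}, the critical set lies in finitely many fibers.
\end{proof}

\section{Case Studies}\label{sec:cases}

We now show that the hypotheses of Theorem~\ref{thm:mse} cannot be dropped, and we compare our results with the computations in \cite{MCBK}.

\subsection{A Single Neuron}\label{sec:neuron}

Let $d\geq2$ and $\delta\geq2$, and let $X$ be the variety of functions $a\mapsto(w\cdot a)^\delta$ on $A=\CC^d$. Its smooth locus is $X\setminus\{0\}$, over which the parametrization by $w\neq0$ is an unramified cover with $\delta$ sheets. For $s\leq d$ generic inputs, the functions $z_i:=w\cdot a_i$ are part of a linear coordinate system. The loss is $\sum_{i\leq s}(z_i^\delta-y_i)^2$, and the critical equations are
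\begin{equation}\label{eq:neuron}
z_i^{\delta-1}(z_i^\delta-y_i)=0,\qquad i=1,\dots,s.
\end{equation}
For $s=d$, this system has length $(2\delta-1)^d$, of which $(\delta-1)^d$ sits at the origin. By Theorem~\ref{thm:mse}, the loss of a generic dataset of any size $s>d$ therefore has exactly
\[
\gedd(X)=\frac{(2\delta-1)^d-(\delta-1)^d}{\delta}
\]
critical points. For $\delta=2$, which is least-squares phase retrieval, this number is $(3^d-1)/2$.

Now let $\delta=3$ and $d\geq3$. For every $s\leq d$, the branch locus is the union of the $s$ coordinate hyperplanes in $\CC^s$, and it carries $s$ critical points. If $s<d$, then \eqref{eq:neuron} has infinitely many non-interpolating solutions. If $s=d$, there are $(4^d-3^d-1)/3>d$ non-interpolating critical points on $\reg X$, and all of them are degenerate. So the bijection of Theorem~\ref{thm:generic} fails for the mean-squared error for every $s\leq d$, and the condition $s>d$ in Theorem~\ref{thm:mse} is optimal. Appending zero outputs gives the same example for every $m$.

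For $d=3$, the variety $X$ is the cone over the cubic Veronese surface. Its classical polar degrees give $(b_0,\dots,b_3)=(0,12,18,9)$. Theorem~\ref{thm:generic} then yields the generic column in Example~\ref{ex:intro}. The last column follows from \eqref{eq:neuron} and Theorem~\ref{thm:mse}. At $s=3$, it consists of nine points of multiplicity two and three points of multiplicity four.

For $s<d$, the mean-squared error can also have too few critical points.

\begin{exmp}
Let $X$ be the smooth surface of polynomials $c_0+c_1a+c_2a^2$ with $c_1^2-4c_0c_2=1$. A generic form of rank one has $b_0(X)=2$ non-interpolating critical points. The loss of a single sample has none. Indeed, $X$ is invariant under translations of $a$, so we may take the input to be $0$. A critical point of the function $c_0$ on $X$ would satisfy $c_0=c_1=0$, which is impossible. \hfill$\diamondsuit$
\end{exmp}

\subsection{Self-Attention and Linear Networks}

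The variety of $2\times3$ matrices of rank at most one appears twice in \cite[Section 4]{MCBK}: as a linear network, and as the singular locus of a self-attention model. Its polar degrees are $(b_0,\dots,b_4)=(0,0,3,4,3)$. For generic forms of rank $6,5,4,3,2,1$, Theorem~\ref{thm:generic} gives $10,10,7,3,0,0$ non-interpolating critical points, in agreement with \cite[Table 1]{MCBK}. For large datasets, however, the mean-squared error has $2$ critical points for the linear network and $10$ for self-attention. Null maps explain the difference.

The linear network contains the null maps $a\mapsto(w\cdot a)(1,\sqrt{-1})$. Its count of $2$ comes from the Eckart--Young theorem, and shows that the inequality in Theorem~\ref{thm:mse} can be strict.

In the self-attention model, every map $f=(f_1,f_2)$ in the linear span satisfies $f_2(v,w)=f_1(w,v)$, where $v$ and $w$ are the two tokens. If $f$ is null, then $f_1=\varepsilon f_2$ for a constant $\varepsilon$ with $\varepsilon^2=-1$. Swapping the tokens gives $f_2=\varepsilon f_1$, so $f=0$. By Theorem~\ref{thm:mse}, the generic Euclidean distance degree is attained on every irreducible subvariety of this span once $s$ reaches its dimension. This accounts for the value $10$ on the singular locus, and also for the value $14$ that was computed in \cite{MCBK} on the whole model.

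\section{Conclusion}

The reduction of a generic degenerate quadric to a nondegenerate one holds on every affine variety, and the critical points are counted by a partial sum of affine polar degrees (Theorem~\ref{thm:generic}). Shifted partial sums bound the critical set of every other quadric of the same rank (Theorem~\ref{thm:bounds}). For the mean-squared error, the relevant sample size is the dimension of the model. From $\dim X$ generic samples on, the count with multiplicity no longer changes, and it can fall below $\gedd(X)$ only if the model has null maps at infinity (Theorem~\ref{thm:mse}). Singular strata have smaller dimension, so the same sample size covers each of them as well.

With fewer than $\dim X$ samples, the generic count can fail in both directions. Theorem~\ref{thm:structure} still reduces the problem to finitely many nondegenerate ones. Determining its varieties $B_j$ for specific architectures remains open.

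\end{document}
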